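\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Quasibases and a Galois correspondence]{Quasibases and the Galois correspondence for depth three intermediate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadison's correspondence between the left depth three intermediate division rings of a depth two extension and the Galois left coideal subrings of its bialgebroid. Given a coideal subring, we write down depth three quasibases for its ring of invariants and read off the correspondence from them. The proof quotes no Jacobson-Bourbaki or density theorem, uses no augmentation, and needs only flatness in place of faithful flatness. A supplementary section shows that flatness is automatic for an extension of a division ring.
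\end{abstract}
\maketitle

\section{Introduction}

A depth two (D2) ring extension $A \mid C$ has a substitute for a Galois group, the bialgebroid $S = \End {}_CA_C$ over the centralizer $V = A^C$, constructed by Kadison and Szlach\'anyi \cite{KS}. One would like to describe intermediate rings by subobjects of $S$, as Nikshych and Vainerman \cite{NV} describe intermediate subfactors by coideal subalgebras. Kadison introduced depth three (D3) towers for this purpose. His main result \cite[Theorem 6.3]{K}, which also appears in \cite{K0}, is the following; the terms are defined in section~2.

\begin{theorem}[Kadison]
\label{th-K}
Let $A \mid C$ be a D2 extension of a division ring $C$. Assume that $A$ is augmented, i.e., has a homomorphism to a division ring, and that $A_V$ is faithfully flat. Then $B \mapsto \End {}_CA_B$ and $J \mapsto A^J$ are inverse bijections between the left D3 intermediate division rings and the Galois left coideal subrings of $S$.
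\end{theorem}

The only proof we know of is Kadison's. It first establishes a Jacobson-Bourbaki theorem for augmented rings, using the density theorem, Morita's lemma on generators and a matrix rank argument \cite[6.1, 6.2]{K}. It transports this to coideal subrings by a smash product decomposition and a bicommutator theorem \cite[5.1--5.3]{K}. Faithful flatness then gives $J = \End {}_CA_B$. Finally, depth three follows from a characterization by endomorphism rings, which rests on reflexivity \cite[2.8]{K}.

We replace this chain by one construction. Given $J$, a minimal set of elements $a_i \in A$ separating the operators in $AJ$ comes with operators $e_i \in AJ$ such that $e_i(a_k) = \delta_{ik}$. If $\beta_j, \phi_j$ are dual bases of the projective module ${}_VJ$, and $B = A^J$, then
$$ \beta_j \quad \text{and} \quad t_j = \sum_i a_i \ot_B \phi_j(e_i) $$
are left D3 quasibases. Their existence says that $B$ is left D3. Since the $\beta_j$ lie in $J$, they also show that $J = \End {}_CA_B$. Thus the two conclusions come from the same identity, and there is no tensor factor to cancel.

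Several ingredients are borrowed. The quasibases formalism of section~2, the operator ring $AJ$ and, in substance, the easy direction (Step~1 below) are from \cite{KS, K}. Systems with $e_i(a_k) = \delta_{ik}$ go back to Hochschild's proof of the Jacobson-Bourbaki theorem \cite{H}; they occur in \cite{K}, where density supplies them, and recently in \cite{BS}. For related correspondences in terms of corings, see Sweedler \cite{Sw} and Cuadra and G\'omez-Torrecillas \cite{CG}.

In section~2 we recall the definitions and derive the formulas we need. In section~3 we prove Theorem~\ref{th-K} under weaker hypotheses. Section~4 is a supplement, not needed for that proof, in which the flatness hypothesis is removed as well.

\section{Depth three towers and coideal subrings}

Rings have $1 \neq 0$, and subrings contain $1$. Fix rings $C \subseteq A$. For a $C$-bimodule $M$, let $M^C$ be the set of elements commuting with $C$. Put $V = A^C$, $S = \End {}_CA_C$, and
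$$ J_B = \End {}_CA_B \subseteq S $$
for an intermediate ring $B$. Operators on $A$ are multiplied by composition, $\lambda_a$ is left multiplication by $a$, and $af$ abbreviates $\lambda_a f$. We write a tensor as $t = t^1 \ot t^2$, suppressing the sum.

The intermediate ring $B$ is \textit{left D3} if $A \ot_B A$ is isomorphic, as a $C$-$A$-bimodule, to a direct summand of some $A^N$. The $C$-$A$-bimodule maps $A \to A \ot_B A$ are the maps $y \mapsto ty$ with $t \in (A \ot_B A)^C$. Those in the other direction are the maps $x \ot y \mapsto \beta(x)y$ with $\beta \in J_B$. So $B$ is left D3 exactly when there are finitely many $t_j \in (A \ot_B A)^C$ and $\beta_j \in J_B$, called \textit{quasibases}, with
\begin{equation}
\label{eq-qb}
x \ot_B 1 = \sum_j t_j \beta_j(x) \qquad (x \in A).
\end{equation}
For $f \in \End A_B$ put $\langle f, t \rangle = f(t^1)t^2$. Applying $\langle f, - \rangle$ to eq.~(\ref{eq-qb}) gives
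\begin{equation}
\label{eq-exp}
f = \sum_j \langle f, t_j \rangle \beta_j \qquad (f \in \End A_B).
\end{equation}
If $f \in J_B$, then the coefficients $\langle f, t_j \rangle$ lie in $V$, because $c\langle f, t_j \rangle = \langle f, ct_j \rangle = \langle f, t_j \rangle c$ for $c \in C$.

The extension $A \mid C$ is \textit{D2} if $B = C$ is left D3, say with quasibases $\tilde t_l, \tilde\beta_l$, and the mirror condition also holds: there are finitely many $u_k \in (A \ot_C A)^C$ and $\gamma_k \in S$ with
\begin{equation}
\label{eq-right}
1 \ot_C x = \sum_k \gamma_k(x) u_k \qquad (x \in A).
\end{equation}
The bialgebroid $S$ then has $V$-bimodule structure $v \cdot \alpha \cdot v' = v\alpha(-)v'$ and coproduct
\begin{equation}
\label{eq-cop}
\Delta(\alpha) = \alpha_{(1)} \ot_V \alpha_{(2)} = \sum_k \gamma_k \ot_V u_k^1 \alpha(u_k^2 -).
\end{equation}
We use nothing about bialgebroids beyond this formula.

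\begin{definition}
A \textit{left coideal subring} of $S$ is a subring and left $V$-submodule $J$ such that $\Delta(J)$ lies in the image of $S \ot_V J$. It is \textit{Galois} if
\begin{enumerate}
\item[(G1)] ${}_VJ$ is finitely generated projective;
\item[(G2)] the only $J$-stable left ideals of $A$ are $0$ and $A$.
\end{enumerate}
Its set of \textit{invariants} is $A^J = \{ x \in A : \alpha(x) = \alpha(1)x \text{ for all } \alpha \in J \}$.
\end{definition}

\begin{lemma}
\label{lem}
Let $A \mid C$ be D2.
\begin{enumerate}
\item[(a)] $\alpha \lambda_x = \alpha_{(1)}(x)\, \alpha_{(2)}$ for $\alpha \in S$ and $x \in A$.
\item[(b)] An element of $\End A_C$ is determined by its values on a fixed finite subset of $A$.
\item[(c)] The map $A \ot_V S \to \End A_C$, $a \ot \alpha \mapsto a\alpha$, is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $p \ot q \mapsto p\,\alpha(q-)$ to eq.~(\ref{eq-right}). The other two parts are eq.~(\ref{eq-exp}) with $B = C$. In (b), take the left tensor factors of the $\tilde t_l$. In (c), a left inverse is $f \mapsto \sum_l \langle f, \tilde t_l \rangle \ot_V \tilde\beta_l$, since $\langle \alpha, \tilde t_l \rangle \in V$ for $\alpha \in S$.
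\end{proof}

\section{The Galois correspondence}

The next theorem contains Theorem~\ref{th-K}. It does not assume that $A$ is augmented, that $C$ is a division ring, or that the flatness is faithful.

\begin{theorem}
\label{th-main}
Let $A \mid C$ be a D2 extension with $A_V$ flat. Then $B \mapsto J_B$ and $J \mapsto A^J$ are inverse, order-reversing bijections between the left D3 intermediate division rings of $A \mid C$ and the Galois left coideal subrings of $S$.
\end{theorem}

\begin{proof}
Both maps plainly reverse inclusions.

\smallskip
\textit{Step 1: if $B$ is a left D3 intermediate division ring, then $J_B$ is a Galois left coideal subring with invariants $B$.}

The set $J_B$ is a subring and left $V$-submodule of $S$. It is a left coideal because the second factors in eq.~(\ref{eq-cop}) are right $B$-linear when $\alpha$ is. By eq.~(\ref{eq-exp}), the $\beta_j$ and $\langle -, t_j \rangle$ are dual bases of ${}_VJ_B$, which is (G1). The same equation gives $\End A_B = AJ_B$. So a $J_B$-stable left ideal is stable under all endomorphisms of the vector space $A_B$, which gives (G2). Likewise, an invariant $x$ satisfies $f(x) = f(1)x$ for all $f \in \End A_B$. Taking for $f$ a projection onto $B$, we get $x = f(x) \in B$. Conversely, the elements of $B$ are invariant.

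\smallskip
For the rest of the proof, let $J$ be a Galois left coideal subring. Put $B = A^J$, and let $R = AJ \subseteq \End A_C$ consist of the finite sums of operators $a\alpha$ with $a \in A$, $\alpha \in J$.

\smallskip
\textit{Step 2: $B$ is an intermediate division ring.}

By Lemma~\ref{lem}(a), $R$ is a ring. By (G2), a nonzero element of $A$ can be sent to any element of $A$ by an operator in $R$. For $b \in B$ and $r \in R$ we have $r(b) = r(1)b$, and replacing $r$ by $r\lambda_x$ gives $r(xb) = r(x)b$. Thus $B$ is the set of elements whose right multiplications commute with $R$. It is therefore a subring containing $C$, and $J \subseteq J_B$.

By Lemma~\ref{lem}(b), we may choose $a_1, \ldots, a_m \in A$, with $m$ least, such that only $0 \in R$ vanishes on all of them. By minimality, for each $i$ some operator in $R$ kills every $a_k$ with $k \neq i$ but does not kill $a_i$. Following it by a suitable operator in $R$, we obtain $e_i \in R$ with $e_i(a_k) = \delta_{ik}$. Comparing values on the $a_k$ shows that
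\begin{equation}
\label{eq-r}
r = \sum_i r(a_i)\, e_i \qquad (r \in R).
\end{equation}
Applied to $re_k$, this reads $re_k = r(1)e_k$, so $e_k$ takes its values in $B$. Applied to the identity, it reads $x = \sum_i a_i e_i(x)$, whence
\begin{equation}
\label{eq-basis}
x \ot_B y = \sum_i a_i \ot_B e_i(x)y \qquad (x, y \in A).
\end{equation}
If $0 \neq b \in B$, choose $r \in R$ with $a_1 = r(b) = r(1)b$. Applying $e_1$ gives $1 = e_1(r(1))\,b$. So every nonzero element of $B$ has a left inverse in $B$, and $B$ is a division ring.

\smallskip
\textit{Step 3: $B$ is left D3 and $J = J_B$.}

Since $A_V$ is flat, Lemma~\ref{lem}(c) identifies $R$ with $A \ot_V J$. By (G1), choose finite dual bases $\beta_j \in J$ and $\phi_j \in \Hom({}_VJ, {}_VV)$. Extend $\phi_j$ to a map $R \to A$ by $\phi_j(a\alpha) = a\phi_j(\alpha)$. For $\alpha \in J$ and $c \in C$ we have $\alpha\lambda_c = c\alpha$, and $\phi_j(\alpha)$ commutes with $c$. Hence
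\begin{equation}
\label{eq-phi}
r = \sum_j \phi_j(r)\beta_j, \qquad \phi_j(a r \lambda_c) = a\,\phi_j(r)\,c \qquad (r \in R,\ a \in A,\ c \in C).
\end{equation}
Define
$$ t_j = \sum_i a_i \ot_B \phi_j(e_i). $$
By eq.~(\ref{eq-basis}), then eq.~(\ref{eq-r}) with $r = e_k\lambda_c$, and eq.~(\ref{eq-phi}),
$$ ct_j = \sum_{i,k} a_k \ot_B e_k(ca_i)\,\phi_j(e_i) = \sum_k a_k \ot_B \phi_j(e_k\lambda_c) = t_j c. $$
So $t_j \in (A \ot_B A)^C$. By eqs.~(\ref{eq-phi}) and~(\ref{eq-basis}),
$$ \sum_j t_j \beta_j(x) = \sum_i a_i \ot_B e_i(x) = x \ot_B 1. $$
Thus $t_j, \beta_j$ are quasibases, and $B$ is left D3. Now eq.~(\ref{eq-exp}) gives $J_B \subseteq \sum_j V\beta_j \subseteq J$, so $J = J_B$.
\end{proof}

\section{Application to arbitrary depth two extensions of division rings}

Because Theorem~\ref{th-main} asks only for flatness, its remaining hypothesis can be removed when $C$ is a division ring. The argument adapts two known ones. Part (ii) below is a form of Gabber's finiteness lemma, see \cite[\S 2]{D}. Parts (i) and (iii) follow Etingof and Ostrik's treatment of projective objects in a finite tensor category \cite[\S 2]{EO}.

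\begin{theorem}
\label{th-flat}
If $A \mid C$ is D2 and $C$ is a division ring, then $A_V$ is flat.
\end{theorem}

\begin{proof}
Let $\M$ be the abelian category of $C$-bimodules isomorphic to subquotients of the $A^n$. By Lemma~\ref{lem}(b) and its mirror image, $A$ is finite dimensional over $C$ on both sides. Hence so is every object of $\M$.

(i) Since $\ot_C$ is exact and $A \ot_C A \in \M$, the category $\M$ is closed under $\ot_C$. Put $X^* = \Hom(X_C, C_C)$ and ${}^*X = \Hom({}_CX, {}_CC)$. The bimodule $A^*$ is contained in $\End A_C$, which by eq.~(\ref{eq-exp}) is a quotient of some $A^N$. So $A^* \in \M$, and symmetrically ${}^*A \in \M$. It follows that $X \mapsto X^*$ and $X \mapsto {}^*X$ are inverse exact dualities of $\M$. For $X \in \M$, the functors $X \ot_C -$ and $- \ot_C X$ have left and right adjoints, given by tensoring with $X^*$ or ${}^*X$. These adjoints are exact, so both functors preserve the projective and the injective objects of $\M$.

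(ii) Let $H$ be the injective hull of $C$ among all $C$-bimodules. The center $Z$ of $C$ acts on the group $\Hom(X,H)$ of bimodule maps by left multiplication of values. If $X$ is simple, every such map lands in $C$, so this group has $Z$-dimension at most one. By induction on length, $\Hom(A,H)$ is finite dimensional. Hence the sum $I$ of the images of all maps $A \to H$ belongs to $\M$. A map to $H$ from a subbimodule of $A^n$ extends to $A^n$, so every map to $H$ from an object of $\M$ lands in $I$. Therefore $I$ contains $C$ and is injective in $\M$, and $I^*$ is projective in $\M$.

(iii) Let $K \in \M$. By (i) and (ii), $Q = I^* \ot_C I \ot_C K$ is both projective and injective in $\M$, and evaluation maps it onto $K$. Write $Q$ as a quotient of a subbimodule of some $A^s$. Being projective, $Q$ embeds in $A^s$; being injective, it then splits off. So $K$ is a quotient of $A^s$.

(iv) Given $v_1, \ldots, v_n \in V$, consider the $A$-$C$-bimodule
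$$ K = \Big\{ (x_i) \in A^n : \sum_i x_i v_i = 0 \Big\}. $$
For a $C$-bimodule map $g \colon A \to K$, eq.~(\ref{eq-right}) gives $g(x) = \sum_k \gamma_k(x)\, u_k^1 g(u_k^2)$, where $u_k^1 g(u_k^2) \in K^C = K \cap V^n$. By (iii), the images of such maps span $K$. So every relation among the $v_i$ with coefficients in $A$ is a left $A$-linear combination of relations with coefficients in $V$. This is the equational criterion for flatness of $A_V$ \cite[(4.24)]{L}.
\end{proof}

\begin{cor}
The correspondence of Theorem~\ref{th-K} holds for every D2 extension of a division ring. \qed
\end{cor}

Both of the discarded hypotheses can fail.

\begin{example}
Let $C = \mathbb{F}_2(x)$, $F = \mathbb{F}_2(x^2)$ and $\Lambda = C \ot_F C \cong C[\epsilon]/(\epsilon^2)$. Regard $\Lambda$-modules as $C$-bimodules; the finitely generated ones are direct sums of copies of $C$ and $\Lambda$. Put $X = C \oplus \Lambda \cong X^*$ and $A = \End X_C \cong X \ot_C X^*$, with $C$ embedded by its left action on $X$. Then $X^* \ot_C A$ is a summand of some $(X^*)^n$, and $A \ot_C X$ is a summand of some $X^n$. Tensoring with $X$ on the left and with $X^*$ on the right, respectively, shows that $A \mid C$ is D2.

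The ring $A \cong M_3(C)$ is not augmented. Let $e \in V = \End_\Lambda X$ be the projection onto $\Lambda$. Then $VeV \neq V$, since $X$ is not projective over $\Lambda$. However $AeV = A$, since the $\Lambda$-linear maps $X \to \Lambda$ have no common kernel. Thus $A \ot_V (V/VeV) = 0$, and $A_V$ is not faithfully flat.
\end{example}

\end{document}
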